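# Parallel trends that do not cross: a classification of distributional difference-in-differences models for univariate and multivariate outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the distributional difference-in-differences (DiD) models for continuous outcomes that respect first-order stochastic dominance. We require that a model can be chained across groups and periods, is stable when the observed distributions are close, and does not depend on the scale of the outcome. No functional form, latent variable structure or differentiability is assumed. With one outcome there are exactly three possibilities: parallel trends after a link transformation, as in Fernández-Val, Meier, van Vuuren and Vella (2024); the changes-in-changes model of Athey and Imbens (2006); and changes-in-changes with group and time interchanged. With two or more outcomes there is exactly one: linear parallel trends in the joint distribution. Even without scale invariance, no multivariate model with the other properties yields a counterfactual for all data. In this sense changes-in-changes has no multivariate extension.

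## 1 Introduction

A difference-in-differences (DiD) design fills in the missing cell of a two-by-two table. When the cells are means, as in Card and Krueger (1994), there is an obvious way to do so, although the answer depends on the scale of the outcome. When the cells are distributions there is no obvious way. Many rules have been proposed and they give different answers. Since the missing cell is never observed, the choice among them rests largely on their properties. This paper finds all rules that have a short list of basic properties, for any number of continuous outcomes.

Athey and Imbens (2006) obtain a scale-invariant rule, changes-in-changes (CiC), from a model with a scalar unobservable. Roth and Sant'Anna (2023) show that parallel trends in means holds on every scale if and only if the distribution functions have parallel trends. Fernández-Val, Meier, van Vuuren and Vella (2024), hereafter FMVV, impose parallel trends on a link transformation of the distribution function, as Wooldridge (2023) does for means. They show that this distribution regression (DR) model is also scale invariant and is not nested with CiC. Other proposals work with characteristic functions (Bonhomme and Sauder, 2011), odds ratios (Tchetgen Tchetgen et al., 2024) or L-moments (Schindl et al., 2026). Each of these papers starts from a particular restriction and derives its properties. We go in the opposite direction.

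Our main requirement is that parallel trends do not cross. If the treated group stochastically dominates the control group in the first period, then without treatment it also does so in the second. If the control group improves over time, so would the treated group. We add three further requirements, which CiC and the usual DR models all meet. We show that the only models that qualify are DR, CiC, and CiC with group and time interchanged. In particular, the existence of a link function is a conclusion rather than an assumption.

Many policies affect several outcomes. FMVV extend DR to this case, and Torous et al. (2024) extend CiC. We show that both extensions allow trends to cross, and that no other construction can repair this while keeping the remaining properties. With two or more outcomes, CiC and all nonlinear links disappear from the list and only the linear model is left.

The closest mathematical antecedents come from the theory of ordered structures. Darnel, Giraudet and McCleary (1995) show that, with the identity fixed, composition and reverse composition are the only group laws compatible with the pointwise order on the increasing bijections of the line. This is the counterpart of our Corollary 1(ii). It concerns operations that are defined everywhere, so it covers neither DR nor several outcomes. The idea of recovering points from an order goes back to Kaplansky (1947). Deriving an additive scale from ordinal axioms is the idea of conjoint measurement (Luce and Tukey, 1964). The contrast between one and several outcomes resembles the theorem of Zeeman (1964) on the causal order of spacetime. Lemmens et al. (2021) review and extend results of that type. Their arguments use the extreme rays of the ordering cone and maps defined on entire translates of it. Neither is available here, so we work with half-spaces instead.

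Section 2 states the assumptions and treats one outcome. Section 3 treats several outcomes and Section 4 concludes. The longer proofs are in the Appendix.

## 2 Analysis of the univariate case

### 2.1 Model and assumptions

There are two groups, $g\in\{0,1\}$, and two periods, $t\in\{0,1\}$. Only group 1 in period 1 is treated. Let $F_{gt}$ be the distribution of the untreated potential outcome in cell $(g,t)$. We call

$$
[P,Q;R,S]:=\begin{pmatrix}P&Q\\R&S\end{pmatrix}=\begin{pmatrix}F_{00}&F_{01}\\F_{10}&F_{11}\end{pmatrix}
$$

a *table*. The data identify $P$, $Q$ and $R$, and $S$ is the counterfactual.

We give the definitions for $d\ge1$ outcomes so that they also serve in Section 3. Normalize the support to $\Omega=(0,1)^d$. Let $\mathcal P$ be the set of distributions on $\Omega$ whose densities are bounded and bounded away from zero, with the distance

$$
\Delta(P,Q)=\operatorname{ess\,sup}\,|\log (dQ/dP)|.
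$$

We write $P(y)$ for the distribution function at a point and $P(U)$ for the probability of a set. A set $U\subseteq\Omega$ is an *upper set* if $y\in U$ and $y'\ge y$ coordinatewise imply $y'\in U$. First-order stochastic dominance, $P\preceq Q$, means that $P(U)\le Q(U)$ for every upper set $U$.

A *model* is any set $\mathcal M\subseteq\mathcal P^4$ of tables. It is *complete* if every triple $(P,Q,R)$ extends to a table in $\mathcal M$. We do not assume completeness, so a model may have testable implications.

**Assumption 1 [Chaining].** *When $[P,Q;R,S]\in\mathcal M$, write $(P,Q)\sim(R,S)$ for the rows and $(P,R)\approx(Q,S)$ for the columns. Both $\sim$ and $\approx$ are equivalence relations on $\mathcal P^2$.*

Assumption 1 says that "having the same trend" and "having the same gap between groups" behave as their names suggest. Reflexivity makes the model correct under random assignment and in the absence of a trend. Symmetry makes the labels of groups and periods irrelevant. Transitivity ensures that passing through an intermediate period, or through a second valid control group, does not change the answer.

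**Assumption 2 [No crossing].** *If $[P,Q;R,S]\in\mathcal M$, then $P\preceq R$ implies $Q\preceq S$, and $P\preceq Q$ implies $R\preceq S$.*

This is the ordinal content of parallel trends. It places no direct restriction on tables whose entries are not ranked.

**Assumption 3 [Stability].** *For every $P_0\in\mathcal P$ and $\varepsilon>0$ there is $\eta>0$ such that any $P,Q,R$ within distance $\eta$ of $P_0$ extend to a table in $\mathcal M$ with $\Delta(S,P_0)<\varepsilon$.*

Thus three nearly identical distributions do not refute the model, and they lead to a counterfactual near them. Nothing is assumed about continuity at other tables.

**Assumption 4 [Invariance].** *If $[P,Q;R,S]\in\mathcal M$, then $[P\circ h,Q\circ h;R\circ h,S\circ h]\in\mathcal M$ for every $h(y)=(h_1(y_1),\dots,h_d(y_d))$ whose components are increasing bi-Lipschitz bijections of $(0,1)$.*

These are the increasing changes of scale that preserve $\mathcal P$. All four assumptions are unchanged by *transposition*, which interchanges $Q$ and $R$ in every table. The first two already imply point identification.

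**Lemma 1 [Identification].** *Under Assumptions 1 and 2, each $(P,Q,R)$ extends to at most one table in $\mathcal M$. Denote its last entry by $\Psi(P,Q,R)$. Then $\Psi(P,P,R)=R$ and $\Psi(P,Q,P)=Q$. The partially defined map $T_{PQ}:=\Psi(P,Q,\cdot)$ has inverse $T_{QP}$, and on its domain*

$$
R\preceq R'\iff T_{PQ}R\preceq T_{PQ}R'.
$$

*The transposed statements hold for $\Psi(P,\cdot,R)$.*

*Proof.* If $[P,Q;R,S]$ and $[P,Q;R',S']$ are in $\mathcal M$, then so are $[R,S;R',S']$ and $[S,R;S',R']$. By Assumption 2, $R\preceq R'$ if and only if $S\preceq S'$. Taking $R=R'$ gives uniqueness. The other claims follow from reflexivity, symmetry and transposition. ∎

### 2.2 Classification

Let $d=1$. A link $\Lambda$ is a continuous distribution function that is strictly increasing on its support, an interval. With $\lambda:=\Lambda^{-1}$, the no-interaction assumption of FMVV defines the model

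$$
\mathcal M_\Lambda:\qquad \lambda(S(y))-\lambda(R(y))=\lambda(Q(y))-\lambda(P(y))\quad\text{for all }y. \tag{1}
$$

We call the link *regular* if $\lambda$ has a positive derivative and $\log\lambda'(u)$ is a uniformly continuous function of $\operatorname{logit}u$. It is enough that $u(1-u)\lambda''(u)/\lambda'(u)$ be bounded. This covers the uniform, logistic, normal and extreme value links. CiC and its transpose, reverse CiC, are

$$
\mathcal M_{\rm CiC}:\ \ S=R\circ P^{-1}\circ Q,\qquad\qquad \mathcal M_{\rm rCiC}:\ \ S=Q\circ P^{-1}\circ R .
$$

**Theorem 1 [Classification with a Single Outcome].** *Let $d=1$. A model satisfies Assumptions 1–4 if and only if it is $\mathcal M_\Lambda$ for a regular link $\Lambda$, or $\mathcal M_{\rm CiC}$, or $\mathcal M_{\rm rCiC}$. In the first case $\Lambda^{-1}$ is unique up to an increasing affine transformation.*

*Proof.* See Appendix A.3. ∎

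The assumptions allow $S(y)$ to depend on the whole of $P$, $Q$ and $R$. The proof shows that, in tables with nearby entries, a point where the two groups' distribution functions meet must stay over time either at the same outcome value or at the same rank. The same two options arise when the two periods are compared within each group. "Value" in both comparisons gives DR. The two mixed cases give CiC and reverse CiC. "Rank" in both is incompatible with invariance.

With covariates, the theorem applies to the conditional distributions at each covariate value.

### 2.3 Comparison of distribution regression and changes-in-changes

Theorem 1 shows exactly what is traded in choosing between the two approaches.

**Corollary 1.** *Among the models with $d=1$ that satisfy Assumptions 1–4:*

*(i) the DR models are exactly those unchanged by transposition;*

*(ii) CiC and reverse CiC are exactly the complete ones.*

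*Proof.* Equation (1) is symmetric in $Q$ and $R$, whereas composition is not commutative. The two CiC formulas always give an element of $\mathcal P$. To see that $\mathcal M_\Lambda$ is not complete, let $P$ be uniform, and let $Q=R$ have median $1/2$ and density $1/4$ near $1/2$. Then $2\lambda\circ Q-\lambda$ decreases near $1/2$. ∎

FMVV note that their counterfactual distribution function need not be monotone, and they base a specification test on this. Corollary 1 shows that this possibility is the price of treating group and time symmetrically.

The odds ratio model of Tchetgen Tchetgen et al. (2024) sets $dS\propto(dQ/dP)\,dR$. It is symmetric and complete, and it satisfies Assumptions 1, 3 and 4. It must therefore allow crossing. This also shows that Assumption 2 cannot be dropped from Theorem 1.

### 2.4 Comparison with Roth and Sant'Anna (2023)

Roth and Sant'Anna fix the restriction to be parallel trends in means and ask when it holds on every scale. Their answer is the linear model

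$$
\mathcal M_{\rm lin}:\qquad S-R=Q-P, \tag{2}
$$

which is (1) with the uniform link. Theorem 1 leaves the form of the restriction free. With one outcome, the linear model is then just one member of an infinite family. With several outcomes its status is very different.

## 3 Multiple outcomes

Equation (2) defines a model for joint distributions in any dimension.

**Theorem 2 [Classification with Multiple Outcomes].** *Let $d\ge2$ and let $\mathcal M$ satisfy Assumptions 1–3.*

*(i) Whenever $Q+R-P\in\mathcal P$, the counterfactual exists and $\Psi(P,Q,R)=Q+R-P$.*

*(ii) $\mathcal M$ is not complete.*

*(iii) If Assumption 4 also holds, then $\mathcal M=\mathcal M_{\rm lin}$.*

*Conversely, $\mathcal M_{\rm lin}$ satisfies Assumptions 1–4.*

*Proof.* See Appendix A.4. ∎

With one outcome, upper sets are nested and their probabilities satisfy no linear identity. With two outcomes they satisfy

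$$
P(U_1)+P(U_2)=P(U_1\cup U_2)+P(U_1\cap U_2).
$$

The proof shows that a trend must carry such identities into each other, and that this forces it to be affine.

The conclusion extends to the margins. No model for a pair of outcomes that satisfies Assumptions 1–3 can have margins that follow CiC, or DR with a logit or probit link.

The theorem also covers every generalization of CiC that chooses a map or Markov kernel sending $P$ to $Q$ and applies it to $R$. Such a rule has $\Delta(S,Q)\le\Delta(R,P)$, so it is stable and complete. By part (ii) it violates chaining or allows crossing, however the map is chosen. For the two existing proposals, crossing can be seen directly.

**Remark 1 [Optimal transport].** Torous et al. (2024) use the gradient of a convex function that sends $P$ to $Q$. Let $P$ be uniform on the square, and let $Q$ be its image under the gradient of $(y^2+z^2)/2+\varepsilon\chi(y,z)$. Here $\varepsilon>0$ is small, and $\chi$ is smooth and compactly supported with $\partial_{yz}\chi<0$ on a small square. Obtain $R$ from $P$ by shifting some mass to the right inside that square. Then $P\preceq R$, but the second outcome has a smaller mean under $S$ than under $Q$.

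**Remark 2 [Bivariate distribution regression].** FMVV write a joint distribution function as a Gaussian copula evaluated at its margins, with a correlation $\rho(y,z)$ that varies from point to point. They assume no interaction in the margins and in $\rho$. Take

$$
P(y,z)=yz,\qquad Q(y,z)=yG(z),\qquad R(y,z)=yz-\varepsilon m(y)k(z),
$$

with $G$, $m$ and $k$ smooth on $[0,1]$. Let $G$ be a distribution function with positive density and $G(\frac12)=G'(\frac12)=\frac12$. Let $m\ge0$ vanish near the endpoints, with $m(\frac12)>0$. Let $k$ be nondecreasing and equal to $z$ near the endpoints, with $k(\frac12)=\frac12$ and $k'(\frac12)=0$.

Conditionally on each value of the second outcome, $R$ shifts the first one upward, so $P\preceq R$. For any link, $S$ has the first margin $R_1=y-\varepsilon m(y)$ of $R$, the second margin $G$, and the local correlation of $R$. This correlation is compactly supported and $O(\varepsilon)$ in $C^2$, so $S\in\mathcal P$ for small $\varepsilon$.

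The correlation vanishes on the line $z=\frac12$. On that line $\partial_zS-R_1/2=\partial_zR-R_1$, and hence $\partial_z(S-Q)=\varepsilon m(y)/2$. It follows that $S(U)<Q(U)$ for the upper set $U=\{z>\frac12+\tau\}\cup\{y>\frac12,z>\frac12\}$ when $\tau>0$ is small.

## 4 Conclusion

Under our assumptions, distribution regression and the two forms of changes-in-changes exhaust the DiD models for one outcome. A sensitivity analysis over these models, with the link varying, therefore omits none. For several outcomes a researcher must accept linear parallel trends in the joint distribution, together with its testable implications, or give up one of the assumptions.

The results do not say which model holds in a given application. They concern densities that are bounded and bounded away from zero on a common rectangle, and they constrain a model on a larger class through its restriction to this one. We have not treated discrete outcomes, other stochastic orders, or rules that use the dependence across periods in panel data.

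## References

Athey, S. and G.W. Imbens (2006), "Identification and inference in nonlinear difference-in-differences models", *Econometrica* **74**, 431–97.

Bonhomme, S. and U. Sauder (2011), "Recovering distributions in difference-in-differences models: a comparison of selective and comprehensive schooling", *Review of Economics and Statistics* **93**, 479–94.

Card, D. and A.B. Krueger (1994), "Minimum wages and employment: a case study of the fast-food industry in New Jersey and Pennsylvania", *American Economic Review* **84**, 772–93.

Darnel, M.R., M. Giraudet and S.H. McCleary (1995), "Uniqueness of the group operation on the lattice of order-automorphisms of the real line", *Algebra Universalis* **33**, 419–27.

Efron, B. and C. Stein (1981), "The jackknife estimate of variance", *Annals of Statistics* **9**, 586–96.

Fernández-Val, I., J. Meier, A. van Vuuren and F. Vella (2024), "A simple distributional difference-in-differences estimator for univariate and bivariate outcomes", arXiv:2409.02311.

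Goldbring, I. (2010), "Hilbert's fifth problem for local groups", *Annals of Mathematics* **172**, 1269–314.

Kaplansky, I. (1947), "Lattices of continuous functions", *Bulletin of the American Mathematical Society* **53**, 617–23.

Lemmens, B., O. van Gaans and H. van Imhoff (2021), "On the linearity of order-isomorphisms", *Canadian Journal of Mathematics* **73**; arXiv:1904.06393.

Luce, R.D. and J.W. Tukey (1964), "Simultaneous conjoint measurement: a new type of fundamental measurement", *Journal of Mathematical Psychology* **1**, 1–27.

Roth, J. and P.H.C. Sant'Anna (2023), "When is parallel trends sensitive to functional form?", *Econometrica* **91**, 737–47.

Schindl, K., J. Fry, F. Gunsilius and L. Wasserman (2026), "Parallel trends as a spectrum", arXiv:2610.31978.

Tchetgen Tchetgen, E.J., C. Park and D.B. Richardson (2024), "Universal difference-in-differences for causal inference in epidemiology", *Epidemiology* **35**, 16–22.

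Torous, W., F. Gunsilius and P. Rigollet (2024), "An optimal transport approach to estimating causal effects via nonlinear difference-in-differences", *Journal of Causal Inference* **12**.

Wooldridge, J.M. (2023), "Simple approaches to nonlinear difference-in-differences with panel data", *Econometrics Journal* **26**, C31–66.

Zeeman, E.C. (1964), "Causality implies the Lorentz group", *Journal of Mathematical Physics* **5**, 490–93.

## A Proofs

### A.1 Two lemmas on stochastic dominance

Here $d\ge1$ is arbitrary. Let $V$ be the space of functions in $L^\infty(\Omega)$ with integral zero, and let $\|\cdot\|$ be its norm. Identifying distributions with densities, $\mathcal P$ is an open convex subset of $1+V$. The distance $\Delta$ induces the norm topology and its balls are convex. For $v\in V$ put $v(U)=\int_Uv$, and define $\preceq$ on $V$ as on $\mathcal P$. We write $|U|$ for Lebesgue measure and ignore null sets.

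By Helly's selection theorem, the indicators of upper sets form a compact subset of $L^1$. An upper set is *proper* if it is neither empty nor $\Omega$. It then contains a cube at the top corner $(1,\dots,1)$ and misses a cube at the bottom corner. Therefore, for proper upper sets $U_i$,

$$
\sum_i a_iv(U_i)=0\ \text{ for all }v\in V\quad\Longrightarrow\quad\sum_i a_i1_{U_i}=0, \tag{3}
$$

because the last sum is constant and vanishes near the bottom corner. In particular, proper upper sets that define proportional functionals on $V$ are equal.

Let $\bar y$ be the average of the coordinates of $y$, and let $H_s=\{y:\bar y>s\}$. Call an upper set $U$ *round* if

$$
H_s\subseteq U\subseteq H_{s/(2-s)}\quad\text{for some }s\in(0,1).
$$

When $d=1$ every proper upper set is round. Finally, put $e(y)=\sum_j(y_j-\frac12)$, an element of $V$.

**Lemma 2 [Tight bounds].** *(i) For every upper set $U$ and $w\in V$,*

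$$
e(U)\ge\tfrac12|U|(1-|U|)\qquad\text{and}\qquad|w(U)|\le4\|w\|\,e(U).
$$

*(ii) There is a constant $C_d$ with the following property. For every round $U$ there is $\gamma_U\in V$ such that $\|\gamma_U\|\le C_d$, $\gamma_U(U)=0$, and $w\preceq\gamma_U$ for all $w\in V$ with $\|w\|\le1$ and $w(U)\le0$.*

*Proof.* (i) Under the uniform distribution, the Efron and Stein (1981) inequality gives $\operatorname{Var}(1_U)\le\sum_j\mathrm E\operatorname{Var}(1_U\mid y_{-j})$. A section of $U$ in direction $j$ is an interval $(x,1)$, with conditional variance $x(1-x)=2\int_x^1(y_j-\frac12)\,dy_j$. This proves the first inequality. The second follows from $|w(U)|\le\|w\|\min(|U|,1-|U|)$.

(ii) The cube $K=(s,1)^d$ lies in $U$. Every $y\in U$ has $\sum_j(1-y_j)<2d(1-s)$. Hence the contraction $\kappa$ toward the top corner with ratio $1/(2d)$ maps $U$ into $K$. Write $\kappa_\#$ for the image of a signed density, and let $e_K$ be $e$ rescaled to $K$ and set to zero elsewhere.

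First let $w\in V$ be supported in $U$, with $\|w\|\le1$. The function $1_U+w$ is nonnegative and $\kappa$ moves mass upward, so $\kappa_\#(1_U+w)-(1_U+w)\succeq0$. By (i) applied on $K$,

$$
w\ \preceq\ \kappa_\#w+\kappa_\#1_U-1_U\ \preceq\ 4(2d)^de_K+\kappa_\#1_U-1_U=:\gamma^+ .
$$

The function $\gamma^+\in V$ is supported in $U$, and its norm is bounded in terms of $d$.

The contraction toward the bottom corner with the same ratio maps $U^c$ into the cube $(0,s/(2-s))^d\subseteq U^c$. Reflect $\Omega$ through its center and apply the same argument to $-w$. This gives an upper bound $\gamma^-\in V$, supported in $U^c$, for all $w\in V$ supported in $U^c$ with $\|w\|\le1$. Hence $w\preceq\gamma^++\gamma^-$ whenever $\|w\|\le1$ and $w(U)=0$.

If only $w(U)\le0$, part (i) gives $\alpha\in[0,4]$ with $(w+\alpha e)(U)=0$. Since $w\preceq w+\alpha e$ and $\|w+\alpha e\|\le1+2d$, we can take $\gamma_U=(1+2d)(\gamma^++\gamma^-)$. ∎

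Now let $\mathcal M$ satisfy Assumptions 1–3 and fix $P_0\in\mathcal P$. Choose open $\Delta$-balls $B_0\supset B_1\supset\dots\supset B_6$ about $P_0$, with strictly decreasing radii, such that:

- $\Psi$ is defined on $B_0^3$;
- $S\pm D\gamma_U\in B_0$ for all $S\in B_1$ and all round $U$, where $D$ is the norm diameter of $B_1$;
- $\Psi(B_{j+1}^3)\subseteq B_j$ for $j\ge1$.

The second condition can be met because $C_d$ does not depend on $U$.

**Lemma 3 [Half-spaces].** *Let $P,Q,R_0\in B_4$ and $T=T_{PQ}$. For every round $U$ there is a unique proper upper set $U'$ such that*

$$
\operatorname{sgn}\,(TR-TR_0)(U)=\operatorname{sgn}\,(R-R_0)(U')\qquad\text{for all }R\in B_4 .
$$

*Proof.* Define $f(R)=(TR)(U)$ on $B_2$ and put $c=f(R_0)$.

*Step 1: convexity.* For $R,\tilde R\in B_2$, Lemmas 1 and 2 give

$$
f(R)\le f(\tilde R)\iff TR\preceq T\tilde R+D\gamma_U\iff R\preceq T^{-1}(T\tilde R+D\gamma_U).
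$$

The same holds with the inequalities reversed and $-D\gamma_U$ in place of $D\gamma_U$. So, for each value of $f$, the sublevel and superlevel sets are convex and relatively closed. In particular, $\{f>c\}$ is open and convex, and

$$
\{f\le c\}=\{R\in B_2:R\preceq A\}\quad\text{for some }A\in\mathcal P.
$$

*Step 2: approximation of $R_0$.* For large $n$ we have $TR_0+e/n\in B_3$. So $R_n:=T^{-1}(TR_0+e/n)$ lies in $B_2$, and $f(R_n)>c$. The sequence $R_n$ decreases in $\preceq$. It has a weak-star cluster point $R_\infty$ in the closed ball $\bar B_2\subset B_1$, and $R_0\preceq R_\infty\preceq R_n$. Thus $TR_0\preceq TR_\infty\preceq TR_0+e/n$ for all large $n$, which forces $R_\infty=R_0$. Hence $R_n(U')\to R_0(U')$ for every upper set $U'$.

*Step 3: the separating functional.* The sets $\{f>c\}$ and $\{f\le c\}$ are nonempty and convex, they partition $B_2$, and the first is open. By the Hahn–Banach theorem there are $R_*\in B_2$ and a nonzero continuous linear functional $\phi$ on $V$ such that

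$$
\{f\le c\}=\{R\in B_2:\phi(R-R_*)\le0\}.
$$

Put $a=A-R_*\succeq0$. For all $w\in V$ of sufficiently small norm,

$$
w\preceq a\iff\phi(w)\le0. \tag{4}
$$

We claim that $a(U')=0$ for some proper upper set $U'$. Suppose not, and fix $w$ with $\phi(w)>0$. By (4), for large $n$ there is a proper upper set $U_n$ with $a(U_n)<w(U_n)/n$. Put $m_n=\min(|U_n|,1-|U_n|)$ and $\phi_n(v)=v(U_n)/m_n$. Then $|\phi_n(v)|\le\|v\|$ and $\phi_n(a)\to0$.

Any $L^1$ limit of the $U_n$ is an upper set on which $a$ vanishes, so it is not proper. Pass to a subsequence along which $U_n$ converges, $m_{n+1}\le m_n/4$, and $\phi_n(w)$ converges. Up to a fixed sign, $\phi_n(v)$ is then the average of $v$ over a set $E_n$ of measure $m_n$, equal to $U_n$ or to its complement.

If $\phi(v)=0$, then (4) gives $\pm\varepsilon v\preceq a$ for some $\varepsilon>0$, so $\phi_n(v)\to0$. Since $V$ is spanned by $w$ and $\ker\phi$, the sequence $\phi_n(v)$ converges for every $v\in V$. But let

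$$
E=\bigcup_{n\text{ odd}}\Big(E_n\setminus\bigcup_{j>n}E_j\Big).
$$

The average of $1_E$ over $E_n$ is at least $2/3$ for odd $n$ and at most $1/3$ for even $n$. So $\phi_n(1_E-|E|)$ does not converge. This contradiction proves the claim.

*Step 4: conclusion.* By (4) and scaling, $\phi(w)\le0$ implies $w(U')\le0$. So $\phi$ is a positive multiple of $w\mapsto w(U')$, and $\{f>c\}=\{R\in B_2:R(U')>k\}$ for some $k$. This set contains the $R_n$ but not $R_0$, so Step 2 gives $k=R_0(U')$.

In the same way, $\{f<c\}=\{R\in B_2:R(U'')<R_0(U'')\}$ for a proper upper set $U''$. These two half-balls through $R_0$ are disjoint, so their functionals are proportional. By (3), $U''=U'$. Uniqueness also follows from (3). ∎

### A.2 Two lemmas on link models

In this subsection either $d=1$ and $\Lambda$ is regular, or $d\ge2$ and $\lambda$ is the identity, in which case $\mathcal M_\Lambda$ means $\mathcal M_{\rm lin}$. From now on we write composition by juxtaposition. Let $\mathcal L=\{\lambda F:F\in\mathcal P\}$.

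**Lemma 4.** *The set $\mathcal L$ is open and convex in a normed affine space, and $F\mapsto\lambda F$ is a homeomorphism from $\mathcal P$ onto $\mathcal L$. The model $\mathcal M_\Lambda$ satisfies Assumptions 1–4.*

*Proof.* Assumptions 1, 2 and 4 are immediate from (1) and (2). Assumption 3 follows from the first claim, which needs proof only for $d=1$.

Let $\omega(u)=u(1-u)\lambda'(u)$, the derivative of $\lambda$ with respect to $\operatorname{logit}u$. Both $\log\lambda'$ and $\log\omega$ are uniformly continuous in $\operatorname{logit}u$, so they change by a bounded amount over a bounded logit distance. We also have

$$
|\operatorname{logit}F-\operatorname{logit}\tilde F|\le2\Delta(F,\tilde F),\qquad(\lambda F)'=\lambda'(F)\,F'. \tag{5}
$$

It follows that a locally Lipschitz $F:(0,1)\to(0,1)$ belongs to $\mathcal P$ if and only if

$$
\operatorname{logit}F(y)-\operatorname{logit}y\quad\text{and}\quad\log\{(\lambda F)'(y)/\lambda'(y)\}\quad\text{are bounded.} \tag{6}
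$$

Both conditions survive convex combinations of the functions $\lambda F$, so $\mathcal L$ is convex.

Use the norm $\|\beta\|_\lambda=\sup|\beta|/\omega+\operatorname{ess\,sup}|\beta'|/\lambda'$ on locally Lipschitz functions. By (5), it is finite on differences of elements of $\mathcal L$, and $\Delta(F_n,F)\to0$ implies $\|\lambda F_n-\lambda F\|_\lambda\to0$.

Conversely, fix $F\in\mathcal P$. Within logit distance one of $F(y)$, the function $\omega$ is at least a fixed multiple of $\omega(y)$. So for small $\|\beta\|_\lambda$ the equation $\lambda\tilde F=\lambda F+\beta$ has a solution with $\operatorname{logit}\tilde F-\operatorname{logit}F=O(\|\beta\|_\lambda)$. As $\|\beta\|_\lambda\to0$, both $\lambda'(\tilde F)/\lambda'(F)$ and $(\lambda\tilde F)'/(\lambda F)'$ tend uniformly to one. Hence $\tilde F\in\mathcal P$ and $\Delta(\tilde F,F)\to0$. ∎

**Lemma 5 [From local to global].** *Let $\mathcal M$ satisfy Assumptions 1 and 2. Suppose that every $P_0\in\mathcal P$ has a neighborhood such that all tables of $\mathcal M_\Lambda$ with entries in it belong to $\mathcal M$. Then $\mathcal M_\Lambda\subseteq\mathcal M$. Under Assumption 4, $\mathcal M=\mathcal M_\Lambda$.*

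*Proof.* Describe a table by its transformed entries $G_{gt}=\lambda F_{gt}$. For a table in $\mathcal M_\Lambda$, the functions

$$
G_{00}+s(G_{10}-G_{00})+t(G_{01}-G_{00}),\qquad(s,t)\in[0,1]^2,
$$

are convex combinations of the four entries, and they form a compact subset of $\mathcal L$. By hypothesis and Lemma 4, each cell of a fine enough grid in $(s,t)$ gives a table in $\mathcal M$. Chaining the cells proves the inclusion.

Now impose Assumption 4. Take any table in $\mathcal M$, with interaction $\delta=G_{11}-G_{10}-G_{01}+G_{00}$. We must show that $\delta=0$. By the inclusion and Assumption 1, we may add one function to both entries of a row, or of a column, provided they remain in $\mathcal L$. Such a *move* keeps the table in $\mathcal M$ and does not change $\delta$.

Let $d=1$. Fix $y_0$ and a compact interval $I\subset(0,1)$ with $y_0$ in its interior. On $I$ the slopes of the $G_{gt}$ lie in $[1/C,C]$ for some $C$. Let $J\subset I$ be a short interval about $y_0$. Add to all four entries a continuous function that vanishes outside $I$, has slope $100C$ on $J$, and has constant negative slope on $I\setminus J$. If $J$ is short enough, the entries remain in $\mathcal L$. Keep the notation $G_{gt}$ for them. Their slopes on $J$ now lie in $[100C,101C]$.

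Let $h\in\mathcal P$ be the identity outside $J$, with $|h'-1|\le1/100$. The functions $\varepsilon_{gt}=G_{gt}h-G_{gt}$ vanish outside $J$ and have slopes at most $3C$ in absolute value. Add $\varepsilon_{00}$ to the first row, $\varepsilon_{10}$ to the second row, and $\varepsilon_{01}-\varepsilon_{00}$ to the second column. These are valid moves, since all slopes on $J$ stay at least $91C$.

The resulting table has the same first three entries as the table $(G_{gt}h)$, which is in $\mathcal M$ by Assumption 4. By Lemma 1 the fourth entries agree, which means that $\delta h=\delta$. As $h$ varies, $h(y_0)$ covers a neighborhood of $y_0$. So $\delta$ is locally constant, and hence constant.

Suppose this constant is not zero. Since $\|\delta\|_\lambda<\infty$, the function $\omega$ is bounded away from zero. Then $G_{11}-\delta\in\mathcal L$ by (6). Replacing $G_{11}$ by $G_{11}-\delta$ gives a table in $\mathcal M_\Lambda\subseteq\mathcal M$ with the same first three entries, which contradicts Lemma 1.

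For $d\ge2$, use the same construction with densities in place of slopes. The added density depends only on $y_1$, and $h$ acts only on $y_1$. The estimates are unchanged and show that $\delta(y)$ does not depend on $y_1$. Since $\delta(y)\to0$ as $y_1\to0$, we have $\delta=0$. ∎

### A.3 Proof of Theorem 1

For $d=1$, $\mathcal P$ is a group under composition. Its identity $\iota$ is the uniform distribution, and $\Delta(Ph,Qh)=\Delta(P,Q)$.

*Sufficiency.* Lemma 4 covers $\mathcal M_\Lambda$. The CiC equation can be written as $P^{-1}Q=R^{-1}S$ and as $RP^{-1}=SQ^{-1}$. This gives Assumptions 1, 2 and 4, and $\Delta(S,Q)=\Delta(R,P)$ gives Assumption 3. Reverse CiC follows by transposition.

*Necessity.* Let $\mathcal M$ satisfy Assumptions 1–4. By invariance, Assumption 3 and Lemma 3 hold with radii that do not depend on $P_0$. Call a collection of distributions *small* if its diameter is below a positive constant. This constant depends only on $\mathcal M$ and will be lowered finitely many times. Applying $\Psi$ a bounded number of times to a sufficiently small collection gives a small collection.

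*Step 1: how meeting points move.* Apply Lemma 3 with $R_0=P$ and $U=(y,1)$. For each small pair $(P,Q)$ we obtain a map $\pi_{PQ}:(0,1)\to(0,1)$ such that, for small triples,

$$
\operatorname{sgn}\,(T_{PQ}R-Q)(y)=\operatorname{sgn}\,(R-P)(\pi_{PQ}(y)). \tag{7}
$$

This identity, for $R$ in any neighborhood of $P$, determines $\pi_{PQ}$. Assumption 1 gives $T_{PQ'}=T_{QQ'}T_{PQ}$ near $P$. With Assumption 4 we obtain

$$
\pi_{PP}=\iota,\qquad\pi_{PQ'}=\pi_{PQ}\pi_{QQ'},\qquad\pi_{Ph,Qh}=h^{-1}\pi_{PQ}h .
$$

In particular each $\pi_{PQ}$ is a bijection. For $a\in\mathcal P$ near $\iota$, define the bijection $\sigma_a=a\pi_{\iota a}^{-1}$. Since $\pi_{\iota,ba}=\pi_{\iota a}\,a^{-1}\pi_{\iota b}\,a$, we have

$$
\sigma_{ba}=\sigma_b\sigma_a\qquad\text{for }a,b\text{ near }\iota. \tag{8}
$$

*Step 2: if $a(y)=y$, then $\sigma_a(y)=y$.* The function $a^+=\max(a,\iota)$ is at least as close to $\iota$ as $a$ is, and $a^+(y)=y$. By Lemma 1, for $R$ near $\iota$,

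$$
\Psi(\iota,a^+,R)\ge R\quad\text{and}\quad\Psi(\iota,a^+,R)\ge\Psi(\iota,a,R)\quad\text{pointwise.}
$$

Put $y_1=\pi_{\iota a^+}(y)$ and $y_2=\pi_{\iota a}(y)$. By (7) and the first inequality, $R(y)>y$ implies $R(y_1)>y_1$. As $R$ is arbitrary, $y_1=y$. By (7) and the second inequality, $R(y_2)>y_2$ implies $R(y_1)>y_1$. So $y_2=y$, which proves the claim.

*Step 3: two alternatives.* Let $N$ be a ball about $\iota$ so small that (8) and Step 2 apply to products of up to three of its elements. The ball is closed under inversion. If $a(u)=b(u)$, then $b^{-1}a$ fixes $u$. Hence, for $a\in NN$ and $b\in N$,

$$
a(u)=b(u)\quad\Longrightarrow\quad\sigma_a(u)=\sigma_b(u). \tag{9}
$$

Let $Z$ be the set of points fixed by $\sigma_c$ for every $c\in N$. Suppose that $a\in N$ and $w:=\sigma_a(u)\ne a(u)$. We show that $u\in Z$.

If $c\in N$ fixes $a(u)$, then $\sigma_c(w)=\sigma_{ca}(u)=w$ by (8) and (9). The values $c(w)$ of such $c$ fill a neighborhood of $w$. By (9) again, $\sigma_c(w)=w$ for every $c$ sufficiently close to $\iota$. For an arbitrary $c\in N$, put $c_t=(1-t)\iota+tc\in N$. Along a fine partition of $[0,1]$, each $c_{t_{j+1}}c_{t_j}^{-1}$ is that close to $\iota$. So (8) gives $\sigma_c(w)=w$, and $w\in Z$. In particular $\sigma_a(w)=w=\sigma_a(u)$, so $u=w\in Z$.

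Thus $\sigma_a=a$ outside $Z$. Each $\sigma_a$ is a bijection that fixes $Z$ pointwise, so the complement of $Z$ is invariant under every $a\in N$. The group generated by $N$ has open orbits and so is transitive on $(0,1)$. Therefore $Z$ is empty or all of $(0,1)$.

In the first case $\pi_{PQ}=\iota$, and in the second $\pi_{PQ}=P^{-1}Q$. So one of the following holds for all small tables in $\mathcal M$:

$$
\text{(V)}\ \ \operatorname{sgn}(S-Q)=\operatorname{sgn}(R-P),\qquad\text{(H)}\ \ \operatorname{sgn}(S^{-1}-Q^{-1})=\operatorname{sgn}(R^{-1}-P^{-1}).
$$

The labels refer to vertical and horizontal comparisons of graphs. By transposition, one of the following also holds for all small tables in $\mathcal M$:

$$
\text{(V}'\text{)}\ \ \operatorname{sgn}(S-R)=\operatorname{sgn}(Q-P),\qquad\text{(H}'\text{)}\ \ \operatorname{sgn}(S^{-1}-R^{-1})=\operatorname{sgn}(Q^{-1}-P^{-1}).
$$

*Step 4: (H) and (V′) give CiC.* Take a small table $[P,Q;R,S]\in\mathcal M$ and a point $y_0$. Choose $P'$ close to $P$ whose graph over $(0,1)$ meets that of $P$ exactly at $y_0$. Put

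$$
Q'=\Psi(P,Q,P'),\qquad R'=\Psi(P,P',R),\qquad S'=\Psi(P,Q,R').
$$

Chaining rows shows that $[R,S;R',S']$ and $[P',Q';R',S']$ are in $\mathcal M$. Then $(Q,S)\approx(P,R)\approx(P',R')\approx(Q',S')$, so $[Q,Q';S,S']\in\mathcal M$.

By (H) for $[P,Q;P',Q']$, the graphs of $Q$ and $Q'$ meet at $y_1=Q^{-1}P(y_0)$. By (V′) for $[Q,Q';S,S']$, so do those of $S$ and $S'$. On the other hand, (V′) for $[P,P';R,R']$ shows that $R$ and $R'$ meet only at $y_0$. By (H) for $[R,S;R',S']$, the graphs of $S$ and $S'$ meet only at height $R(y_0)$. Hence $S(y_1)=R(y_0)$. As $y_0$ is arbitrary, $S=RP^{-1}Q$.

Now let $P,Q\in\mathcal P$ be arbitrary, let $b$ be near $\iota$, and put $P_t=(1-t)P+tQ$. For $t'$ close to $t$ the triple $(P_t,P_{t'},bP_t)$ is small, so $[P_t,P_{t'};bP_t,bP_{t'}]\in\mathcal M$. Chaining columns gives $[P,Q;bP,bQ]\in\mathcal M$. Every $b\in\mathcal P$ is a product of elements near $\iota$, by the partition used in Step 3. Chaining rows therefore gives the same conclusion for all $b\in\mathcal P$. So $\mathcal M\supseteq\mathcal M_{\rm CiC}$, and Lemma 1 gives equality.

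By transposition, (V) and (H′) give $\mathcal M=\mathcal M_{\rm rCiC}$.

*Step 5: pointwise dependence in the remaining cases.* Suppose (V) and (V′) hold. Within a small collection, $\Psi(P,Q,R)(y)$ then depends only on $P(y)$, $Q(y)$ and $R(y)$. To see this, change one argument at a time while keeping its value at $y$.

If $R$ changes to $R'$, apply (V) to $[R,S;R',S']$. A change in $Q$ is handled by (V′). If $P$ changes to $P'$, put $Q'=\Psi(P,Q,P')$. Then $Q'(y)=Q(y)$ by (V), and $\Psi(P',Q',R)=\Psi(P,Q,R)$ by chaining. It remains to change $Q'$ back to $Q$.

Under (H) and (H′), the same argument shows that the median of $S$ depends only on the medians of $P$, $Q$ and $R$. This is impossible. Take $a$ near $\iota$ with median $m>\frac12$. By (H), $S=\Psi(\iota,a,a)$ has median $m'>m$. Choose $h$ near $\iota$ that fixes $\frac12$ and $m$ but moves $m'$. The table $[h,ah;ah,Sh]\in\mathcal M$ has the same first three medians and a different fourth one.

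*Step 6: (V) and (V′) give a link.* Composing a table with $P^{-1}$ moves its first entry to $\iota$. So by Step 5 and Assumption 4 there is a single function $\psi$, defined on a neighborhood of the diagonal of $(0,1)^3$, such that

$$
S(y)=\psi(P(y),Q(y),R(y))
$$

for all small tables in $\mathcal M$ and all $y$.

The function $\psi$ is continuous. Indeed, we can change its three arguments by at most $\tau$ by adding tent functions of fixed small slope, supported within $O(\tau)$ of $y$. By Step 5 the fourth entry is unchanged outside that interval. The old and new fourth entries are uniformly Lipschitz, so they differ at $y$ by $O(\tau)$.

Fix $p$ and define $q*r=\psi(p,q,r)$ for $q,r$ near $p$. This operation has identity $p$. The point $\psi(q,p,p)$ is a two-sided inverse of $q$, as we see by interchanging the rows or the columns of $[Q,P;P,\Psi(Q,P,P)]$.

The operation is also associative. Let $S=\Psi(P,Q,R)$, $W=\Psi(P,R,R')$ and $X=\Psi(P,S,R')$. Then $(R,W)\approx(P,R')\approx(S,X)$, so $(P,Q)\sim(R,S)\sim(W,X)$. Hence $X=\Psi(P,Q,W)$, which gives $(q*r)*r'=q*(r*r')$.

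So $*$ defines a local topological group on an interval. Every locally Euclidean local group is locally isomorphic to a Lie group (Goldbring, 2010), which in dimension one can be taken to be $(\mathbb R,+)$. Thus there is a continuous, strictly increasing $\lambda$ near $p$ with $\lambda(q*r)=\lambda(q)+\lambda(r)$.

For $p',q,r$ near $p$, put $k=\psi(p',q,p)$. Chaining rows gives $q=k*p'$ and $\psi(p',q,r)=k*r$. Therefore

$$
\lambda(\psi(p',q,r))=\lambda(q)+\lambda(r)-\lambda(p'). \tag{10}
$$

If $\lambda_1$ and $\lambda_2$ are two such local solutions, then $\lambda_2\lambda_1^{-1}$ is a continuous local solution of Jensen's equation, and so is affine. We can therefore rescale the local solutions successively and join them. This gives one continuous, strictly increasing $\lambda$ on $(0,1)$ that satisfies (10) near the diagonal. It also proves the uniqueness claim of the theorem.

Finally, for any small triple put

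$$
F^{s,t}=\Psi\big(P,\,(1-t)P+tQ,\,(1-s)P+sR\big),\qquad(s,t)\in[0,1]^2 .
$$

By chaining, any two values of $s$ and any two values of $t$ give a small table in $\mathcal M$. For fixed $y$, $F^{s,t}(y)$ is continuous in $(s,t)$, so (10) applies to each cell of a fine grid. Summing over the cells shows that every small table in $\mathcal M$ satisfies (1).

*Step 7: the link is regular.* Fix $n\ge2$. By Assumption 3 there is $\eta_n>0$ such that, if $\Delta(a,\iota)<\eta_n$, then $a_0=\iota$ and $a_{j+1}=\Psi(\iota,a,a_j)$, $j<n$, are defined and form a small collection. By (1), $\lambda a_n=n\lambda a-(n-1)\lambda$, and this function is increasing. So every increment of $\lambda a$ is at least $1-1/n$ times the corresponding increment of $\lambda$.

Let $J\subset(0,1)$ be a compact interval of positive logit length less than $\eta_n$. For $p,q\in J$ and all sufficiently small $|\tau|$, uniformly in $p$ and $q$, there is a piecewise linear $a$ with $\Delta(a,\iota)<\eta_n$ that translates $[p-|\tau|,p+|\tau|]$ by $q-p$. So the difference quotients $D_\tau(p)=\{\lambda(p+\tau)-\lambda(p)\}/\tau$ satisfy

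$$
D_\tau(q)\ge(1-1/n)D_\tau(p)\qquad\text{for all }p,q\in J. \tag{11}
$$

As $\tau\to0$, the average of $D_\tau$ over $J$ tends to the slope of the chord of $\lambda$ over $J$, which is positive and finite. By (11), every limit point of $D_\tau(p)$ lies within a factor $(1-1/n)^{\pm1}$ of that slope. Since $n$ is arbitrary, $\lambda'(p)$ exists and is positive.

Letting $\tau\to0$ in (11) shows that $\log\lambda'$ is uniformly continuous on the logit scale. Thus $\Lambda=\lambda^{-1}$ is regular, and Lemma 5 gives $\mathcal M=\mathcal M_\Lambda$. ∎

### A.4 Proof of Theorem 2

The converse is part of Lemma 4. For the rest, fix $P_0$ and the balls of Appendix A.1. We first show that $\Psi(P,Q,R)=Q+R-P$ on $B_6^3$.

*Step 1: four upper sets.* Let $O_x=\{y\in\Omega:y\ge x\}$. Take $s\in(0,1)$ and $x\in\Omega$ with $s/(2-s)<\bar x<s$. Since $d\ge2$, there is another point $x'\in\Omega$ with the same coordinate average. Put

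$$
U_1=H_s\cup O_x,\qquad U_2=H_s\cup O_{x'},\qquad U_3=U_1\cup U_2,\qquad U_4=U_1\cap U_2 .
$$

All four sets are round. The sets $U_4$, $U_1\setminus U_2$, $U_2\setminus U_1$ and $U_3^c$ have positive measure. So the vectors $(w(U_i))_{i\le4}$, $w\in V$, fill the hyperplane

$$
L=\{c\in\mathbb R^4:c_1+c_2=c_3+c_4\}.
$$

Fix $P,Q\in B_6$ and let $T=T_{PQ}$. For $S\in B_5$ we have $T^{-1}S\in B_4$. Put $c_i=S(U_i)$. Lemma 3 gives proper upper sets $W_i$ and numbers $k_i=(T^{-1}S)(W_i)$ such that

$$
\operatorname{sgn}\{(TR)(U_i)-c_i\}=\operatorname{sgn}\{R(W_i)-k_i\}\qquad\text{for all }R\in B_4. \tag{12}
$$

By (3), the left side determines $W_i$ and $k_i$. So they depend on $S$ only through $c_i$.

*Step 2: the sets $W_i$ satisfy the same identity.* Let $L'=\{(w(W_i))_{i\le4}:w\in V\}$. The ball $B_4$ is a neighborhood of $T^{-1}S$, and $T(B_4)\supseteq B_5$ is a neighborhood of $S$. So by (12) the subspaces $L$ and $L'$ contain exactly the same sign patterns.

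In particular, $L'$ contains the patterns $(+,0,+,0)$, $(+,0,0,+)$ and $(0,+,+,0)$, but not $(+,0,0,0)$. It is therefore a hyperplane whose normal has signs $(+,+,-,-)$. Hence the $W_i$ are distinct, and (3) gives numbers $a_i>0$ with

$$
\chi:=a_11_{W_1}+a_21_{W_2}=a_31_{W_3}+a_41_{W_4}.
$$

Evaluating near the top corner gives $a_1+a_2=a_3+a_4$. On the symmetric difference of $W_1$ and $W_2$, $\chi$ takes a value in $\{a_1,a_2\}$, which must also lie in $\{a_3,a_4\}$. So $\{a_1,a_2\}=\{a_3,a_4\}$. If $a_1\ne a_2$, then $W_i=\{\chi=a_i\}\cup\{\chi=a_1+a_2\}$ for each $i$, and the $W_i$ are not distinct. Hence all the $a_i$ are equal.

Integrating the resulting identity against $T^{-1}S$ gives $k_1+k_2=k_3+k_4$. So the bounded functions $\xi_i(c_i)=(1_{W_i},k_i)\in L^\infty\times\mathbb R$ satisfy

$$
\xi_1(c_1)+\xi_2(c_2)=\xi_3(c_3)+\xi_4(c_4) \tag{13}
$$

on $\{(S(U_i))_{i\le4}:S\in B_5\}$, a relatively open convex subset of $L$.

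*Step 3: $T$ acts affinely.* Perturb $c$ in (13) by $(\tau,0,\tau,0)$, $(\tau,0,0,\tau)$ and $(0,\tau,\tau,0)$. This shows that the increment $\xi_i(c_i+\tau)-\xi_i(c_i)$ is the same for all $i$ when $\tau$ is small. The perturbation $(\tau,\tau',\tau+\tau',0)$ shows that this increment is additive in $\tau$. Being bounded, it is linear.

So the $\xi_i$ are affine on their intervals of definition, with a common slope. An affine function whose values are indicators is constant, so $W_i$ does not depend on $c_i$. By (12), the common slope of the $k_i$ is positive; call it $1/\beta$.

For $R\in B_6$, both $TR$ and $TP=Q$ lie in $B_5$. Keeping $P$ fixed and showing the dependence on $Q$, we obtain

$$
\Psi(P,Q,R)(U_i)=Q(U_i)+\beta(Q)\,(R-P)(W_i(Q))\qquad\text{for }Q,R\in B_6. \tag{14}
$$

The transposed argument gives $\beta^*(R)>0$ and proper upper sets $W_i^*(R)$ with

$$
\Psi(P,Q,R)(U_i)=R(U_i)+\beta^*(R)\,(Q-P)(W_i^*(R)). \tag{15}
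$$

*Step 4: the two formulas force linearity.* By (15), the left side of (14) is affine in $Q$ for each $R$. By (3), the map $Q\mapsto\beta(Q)1_{W_i(Q)}$ is then affine. It equals $1_{U_i}$ at $Q=P$. Given $Q\in B_6$, write $P=tQ+(1-t)Q'$ with $Q'\in B_6$ and $0<t<1$. Then

$$
1_{U_i}=t\beta(Q)1_{W_i(Q)}+(1-t)\beta(Q')1_{W_i(Q')} .
$$

Evaluating near the top corner shows that the two positive coefficients sum to one. This forces $W_i(Q)=U_i$. Likewise $W_i^*(R)=U_i$. Equating (14) and (15) now gives

$$
\{\beta(Q)-1\}\,(R-P)(U_i)=\{\beta^*(R)-1\}\,(Q-P)(U_i),\qquad i=1,2 .
$$

Given $Q$, choose $R$ so that the vector $((R-P)(U_i))_{i=1,2}$ is not a multiple of $((Q-P)(U_i))_{i=1,2}$. It follows that $\beta(Q)=1$.

Hence, for $P,Q,R\in B_6$, the function $v=\Psi(P,Q,R)-(Q+R-P)$ satisfies $v(H_s\cup O_x)=0$. The ball $B_6$ does not depend on $s$ or $x$, so this holds for every $s$ and every $x$ in the slab $\{s/(2-s)<\bar x<s\}$. Inclusion and exclusion over the vertices of a closed box inside the slab shows that $v$ integrates to zero over that box. These slabs cover $\Omega$, so $v=0$.

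Lemma 5 now gives (i) and (iii).

*Step 5: proof of (ii).* Let $A^-$, $A$ and $A^+$ be disjoint translates of a small cube, placed in increasing order along the diagonal of $\Omega$. Let $P$ be uniform, and let $Q=R$ have density $1+\frac12(1_{A^+}-1_A)$. For $n\ge2$ put

$$
\underline R_n=R+\tfrac1n(1_A-1_{A^+}),\qquad\overline R_n=R+\tfrac1n(1_A-1_{A^-}).
$$

Then $\underline R_n\preceq R\preceq\overline R_n$, and both $Q+\underline R_n-P$ and $Q+\overline R_n-P$ belong to $\mathcal P$. If $S=\Psi(P,Q,R)$ existed, part (i) and Lemma 1 would give

$$
Q+\underline R_n-P\ \preceq\ S\ \preceq\ Q+\overline R_n-P\qquad\text{for all }n\ge2 .
$$

Letting $n\to\infty$ gives $S=Q+R-P$. This density vanishes on $A$, which contradicts $S\in\mathcal P$. ∎
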